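\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cl}[1]{[\![#1]\!]}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Geodesics in asymptotic Teichm\"uller space]{Non-uniqueness of geodesics in asymptotic Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesics of asymptotic Teichm\"uller spaces by perturbing Beltrami coefficients modulo the annihilator of the Bergman space. We show that any two distinct points of the universal asymptotic Teichm\"uller space are joined by uncountably many geodesics, which proves a conjecture of G.~Yao. The same holds for every hyperbolic surface with positive injectivity radius and a spectral gap. It fails for the plane punctured at the integer lattice.
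\end{abstract}
\maketitle

\section{Introduction.}\label{S:intro}
One way to measure how round the balls of a metric space are is to count the shortest paths between two points. In a finite-dimensional Teichm\"uller space there is exactly one. In an infinite-dimensional one there may be one or infinitely many, depending on the pair \cite{li,ekk}. This paper concerns the asymptotic Teichm\"uller space $AT(X)$ of a Riemann surface $X$, introduced in \cite{gs} for the unit disc $D$ and in \cite{egl1,egl2} in general. Fan \cite{fan} found pairs of points with more than one geodesic. Yao \cite{yao} proved that infinitely many geodesics join the base point of $AT(D)$ to each \emph{non-substantial} point, that is, to each class whose local boundary dilatation is less than maximal at some point of the circle. He also treated an example of a substantial point, and conjectured that \emph{any} two points of $AT(D)$ are joined by infinitely many geodesics. For the tangent space, non-substantial points are treated in \cite{yao,wqf}.

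Our main result, Theorem~\ref{th:main}, proves this conjecture and its infinitesimal version, for the disc and for a large class of other surfaces. We also show that some hypothesis on the surface is needed (Theorem~\ref{th:lattice}). Our approach resembles an idea of Beneker and Wiegerinck \cite{bw}. They decide whether a function $f$ in the Bergman space $A^1$ is strongly exposed by replacing its phase $f/|f|$ with a smaller representative modulo $(A^1)^\perp+C(\overline D)$. They do this on one piece of the boundary at a time, and they detect non-zero classes with the Bergman projection and the little Bloch space. Their quotient space is the tangent space of $AT(D)$. At a substantial point no arc of the circle offers room for improvement, so we work instead on a sequence of hyperbolic discs of fixed radius. These discs are found by a random walk.

\section{The asymptotic Teichm\"uller space $AT(X)$.}\label{S:AT}
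Let $X=\HH/\Gamma$ be a non-compact hyperbolic Riemann surface, where $\HH$ is the upper half-plane. We write $d$ for hyperbolic distance, $dA=y^{-2}dx\,dy$ for hyperbolic area, and $B(x,r)$ for hyperbolic balls in $\HH$. Objects on $X$ are identified with their lifts. A sequence \emph{tends to infinity} if it leaves every compact subset of $X$.

Let $L^\infty$ be the space of bounded Beltrami differentials on $X$, and $L^\infty_0$ the subspace of those that vanish at infinity. Let $A^1$ be the space of integrable holomorphic quadratic differentials, with norm $\|\psi\|=\int_X|\psi|$. Its annihilator under the pairing $\int_X\mu\psi$ is $(A^1)^\perp\subset L^\infty$. A sequence in $A^1$ is \emph{degenerating} if its terms have norm one and tend to zero locally uniformly.

A quasiconformal map is \emph{asymptotically conformal} if its Beltrami coefficient vanishes at infinity. Quasiconformal maps $f,g$ on $X$ are \emph{asymptotically equivalent} if $g\circ f^{-1}$ is homotopic, relative to the ideal boundary, to an asymptotically conformal map. The set of classes is $AT(X)$. We write $\cl\mu$ for the class of a map with Beltrami coefficient $\mu$, and $0$ for the class of the identity. The distance $d_{AT}$ between two classes is the infimum of $\frac12\log K(g\circ f^{-1}|_{f(X\setminus E)})$ over their representatives $f,g$ and compact sets $E\subset X$. Here $K$ is the maximal dilatation. Thus
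\begin{equation}\label{eq:dist}
 d_{AT}(\cl\mu,\cl\nu)\le \operatorname*{ess\,sup}_{z}\, d_D(\mu(z),\nu(z)),
\end{equation}
where $d_D$ is the Poincar\'e distance with $d_D(0,t)=\artanh t$. A \emph{geodesic} is an isometric image of a compact interval. The tangent space at $0$ is the Banach space
$$
 AZ(X)=L^\infty\big/\big((A^1)^\perp+L^\infty_0\big).
$$

\begin{Th}[\cite{egl2,gl}; see also \cite{yao}, \S2 and Lemma 5.1]\label{th:ham}
Let $0<k<1$. Suppose that $\tau\in AT(X)$ has distance $\artanh k$ from $0$, or that $\tau\in AZ(X)$ has norm $k$. Then $\tau$ has a representative $\mu$ with $\|\mu\|_\infty=k$, and there is a degenerating sequence $(\psi_n)$ with $\int_X\mu\psi_n\to k$.
\end{Th}

A quasiconformal map $X\to X'$ induces an isometry between $AT(X)$ and $AT(X')$ that carries its own class to the base point. Together with Theorem~\ref{th:ham} and (\ref{eq:dist}), this shows that any two points are joined by at least one geodesic.

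Except in section~\ref{S:lattice}, our results concern surfaces that satisfy
\begin{equation}\label{eq:hyp}
 r_0:=\inf_{x\in X}\operatorname{inj}(x)>0
 \qquad\text{and}\qquad
 \lambda_0(X)>0 ,
\end{equation}
where $\operatorname{inj}$ is the injectivity radius and $\lambda_0$ is the bottom of the $L^2$-spectrum of the Laplacian. The disc satisfies (\ref{eq:hyp}), with $\lambda_0=1/4$. So does every regular cover of a closed hyperbolic surface with non-amenable deck group \cite{brooks}. Quasiconformally equivalent surfaces are bi-Lipschitz equivalent \cite{de}, so (\ref{eq:hyp}) survives a change of base point. A reader interested only in Yao's conjecture may take $\Gamma$ trivial.

\section{The space $(A^1)^\perp+L^\infty_0$.}\label{S:ann}
Let $\cB$ be the space of $\Gamma$-invariant holomorphic quadratic differentials $\varphi$ on the lower half-plane for which $|\varphi|_x:=(\im x)^2|\varphi(\overline x)|$ is bounded for $x\in\HH$. Let $\cB_0$ consist of those for which $|\varphi|_x$ vanishes at infinity on $X$. For $\|\mu\|_\infty<1$, extend $\mu$ by zero to the lower half-plane and solve the Beltrami equation. The Schwarzian derivative of the solution on the lower half-plane is $\Phi(\mu)\in\cB$. The Bers map $\Phi$ is holomorphic, and its derivative at $0$ is
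$$
 P\nu(z)=-\frac6\pi\int_\HH\frac{\nu(\zeta)}{(\zeta-z)^4}\,d\xi\,d\eta ,\qquad \zeta=\xi+i\eta .
$$
This is the analogue, for quadratic differentials, of the Bergman projection onto the Bloch space. Its kernel is $(A^1)^\perp$.

\begin{Th}[\cite{gs,egl1,ems}]\label{th:bers}
We have $\cl\mu=\cl{\mu'}$ if and only if $\Phi(\mu)-\Phi(\mu')\in\cB_0$. Likewise, $\nu\in(A^1)^\perp+L^\infty_0$ if and only if $P\nu\in\cB_0$.
\end{Th}

For the disc, $(A^1)^\perp+L_0^\infty=(A^1)^\perp+C(\overline D)$ by \cite[\S\S6--7]{bw}. The next lemma enlarges the class of negligible perturbations.

\begin{Lem}\label{lem:small}
Let $\|\mu\|_\infty,\|\mu'\|_\infty\le k<1$, and let $x_n\in\HH$ be such that $\int_{B(x_n,r)}|\mu-\mu'|^2dA\to0$ for every $r$. Then
$$
 |P(\mu-\mu')|_{x_n}\to0\qquad\text{and}\qquad|\Phi(\mu)-\Phi(\mu')|_{x_n}\to0 .
$$
In particular, if $r_0>0$ and $\int_X|\mu-\mu'|^2dA<\infty$, then $\mu$ and $\mu'$ have the same class in $AT(X)$ and in $AZ(X)$.
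\end{Lem}
\begin{proof}
Move $x_n$ to $i$ by an affine automorphism of $\HH$. This gives two sequences of coefficients, bounded by $k$, whose difference tends to zero in spherical measure. The claim about $P$ follows by dominated convergence.

Let $w_n,w_n'$ be the corresponding quasiconformal maps of the sphere that fix $0,1,\infty$. They form a normal family, and their spherical Jacobians are uniformly integrable. So the Beltrami coefficients of $w_n\circ(w_n')^{-1}$ tend to zero in measure, and these maps tend to the identity. Hence the difference of the Schwarzians of $w_n$ and $w_n'$ at $-i$ tends to zero.

If $r_0>0$, balls of a given radius project to $X$ with bounded multiplicity. The last statement therefore follows from Theorem~\ref{th:bers}.
\end{proof}

In the other direction, a sequence of small discs always carries a non-zero class.

\begin{Lem}\label{lem:nontriv}
Suppose that $r_0>0$. Let $\Delta_n\subset X$ be the projections of balls $B(x_n,r)$, where $r>0$ is fixed and $x_n$ tends to infinity. Then there is a $\nu$ with $\|\nu\|_\infty\le1$ that vanishes outside $\bigcup\Delta_n$ and satisfies $P\nu\notin\cB_0$.
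\end{Lem}
\begin{proof}
We may assume that $r<r_0$ and that the $\Delta_n$ are disjoint. Let $\gamma_n$ be the affine automorphism of $\HH$ with $\gamma_n(i)=x_n$. Along a subsequence, the groups $\Gamma_n=\gamma_n^{-1}\Gamma\gamma_n$ converge geometrically to a torsion-free Fuchsian group $\Gamma_\infty$. The surface $\HH/\Gamma_\infty$ has injectivity radius at least $r_0$. It is therefore not the thrice punctured sphere, and its operator $P$ is not zero. So for some $z$ in the lower half-plane the series
$$
 \Theta_n(\zeta)=\sum_{g\in\Gamma_n}\frac{g'(\zeta)^2}{(g(\zeta)-z)^4}
$$
is not identically zero for $n=\infty$. The $\Gamma_n$-translates of $B(i,r)$ are disjoint and $|\zeta-z|^{-4}$ is integrable on $\HH$. Hence the tails of these series are uniformly small in $L^1(B(i,r))$, and $\Theta_n\to\Theta_\infty$ in that space.

Transport $\Theta_n$ to $X$ by $\gamma_n$. We obtain $\theta_n\in A^1$ with $\int_{\Delta_n}|\theta_n|\ge c>0$ for large $n$. Moreover $|\int_X\nu\theta_n|$ is a fixed positive multiple of $|P\nu|_{\gamma_n(\overline z)}$, and $\gamma_n(\overline z)$ tends to infinity. Now put $\nu=\pm\overline{\theta_n}/|\theta_n|$ on $\Delta_n$, with independent random signs. Whatever the other signs are, one choice of the $n$-th sign gives $|\int\nu\theta_n|\ge c$. So this inequality has probability at least $1/2$ for each large $n$. By Fatou's lemma it holds infinitely often for some choice of signs.
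\end{proof}

\section{A criterion for non-uniqueness of geodesics.}\label{S:crit}
From here to the end of section~\ref{S:hornII} we assume (\ref{eq:hyp}). We say that $\mu$ \emph{has slack at level $k$} if $\|\mu\|_\infty\le k$ and there are $k'<k$, $r>0$ and points $x_n$ tending to infinity such that $|\mu|\le k'$ on all the balls $B(x_n,r)$. Producing geodesics from spare room of this kind is a familiar device \cite{li,ekk,yao}.

\begin{Prop}\label{prop:crit}
Let $\mu$ have slack at level $k$, where $0<k<1$.
\begin{itemize}
\item[(a)] If $d_{AT}(0,\cl\mu)=\artanh k$, then uncountably many geodesics join $0$ to $\cl\mu$.
\item[(b)] The class of $\mu$ is not an extreme point of the closed ball of radius $k$ in $AZ(X)$.
\end{itemize}
\end{Prop}
\begin{proof}
Take $\nu$ from Lemma~\ref{lem:nontriv}. Then $\|\mu+s\nu\|_\infty\le k$ for $|s|\le k-k'$, and $\nu$ is not zero in $AZ(X)$. This proves (b).

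For (a), let $t>0$ be so small that $2\artanh t+\artanh k'\le\artanh k$. Put $\alpha_s=t(\mu+s\nu)/k$ for $|s|\le k-k'$. Then $|\alpha_s|\le t$, and
$$
 d_D(\alpha_s(z),\mu(z))\le\artanh k-\artanh t .
$$
On the balls $B(x_n,r)$ and their $\Gamma$-translates, this follows from the choice of $t$. Elsewhere it holds because $\artanh v-\artanh(tv/k)$ increases with $v$. By (\ref{eq:dist}) and the triangle inequality, $\cl{\alpha_s}$ lies on a geodesic from $0$ to $\cl\mu$, at distance exactly $\artanh t$ from $0$.

Since $\Phi'(\alpha)=P+O(\|\alpha\|_\infty)$, we have
$$
 \Phi(\alpha_s)-\Phi(\alpha_{s'})=\frac tk\,(s-s')\big(P\nu+O(t)\big)
$$
in $\cB$, uniformly in $s,s'$. The distance from $P\nu$ to $\cB_0$ is positive. So for small $t$ the points $\cl{\alpha_s}$ are distinct, by Theorem~\ref{th:bers}. A geodesic issuing from $0$ contains at most one of them.
\end{proof}

It remains to find, in every non-zero class, an extremal representative with slack.

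\section{Horns, Part I.}\label{S:hornI}
Strebel \cite{str62} discovered that an affine stretch can be improved on a narrow part of a domain that opens into a wide part. We need a finite version of this phenomenon for the flat metric of a holomorphic quadratic differential $\psi\not\equiv0$ on $X$.

Fix $\kappa\in(0,1/4)$ such that every Euclidean disc $D(z,\sigma)$ with $\sigma\le\kappa\im z$ projects injectively to $X$. We call such a disc \emph{regular} for $\psi$ if $\psi\ne0$ and $\sigma|\psi'|\le|\psi|$ on it. Its \emph{mass} is $m=\sigma^2|\psi(z)|$. On a regular disc, $m/e\le\sigma^2|\psi|\le em$.

Let $\Lambda\ge1$ and $\varepsilon>0$. A \emph{$(\Lambda,\varepsilon)$-horn} for $\psi$ is a continuous, piecewise $C^1$ family of regular discs $D_t=D(z_t,\sigma_t)$, $0\le t\le\ell$, with masses $m_t$, such that $|\dot z_t|+|\dot\sigma_t|\le\sigma_t$ and
\begin{equation}\label{eq:horn}
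\begin{gathered}
 \sigma_0\ge\frac{\im z_0}{\Lambda},\qquad m_0\le\Lambda,\qquad m_\ell\ge\frac1\varepsilon,\\
 \inf_t m_t\ge\frac1\Lambda,\qquad \int_0^\ell m_t^{-1/2}\,dt\le\Lambda .
\end{gathered}
\end{equation}
Its \emph{trace} is the projection $U\subset X$ of $\bigcup D_t$, and its \emph{tip} is the projection of $D(z_0,\sigma_0/2)$. A horn is allowed to cross itself.

Let $V$ be a smooth vector field with compact support in $U$. In a natural parameter $\zeta$ of $\psi$, for which $d\zeta^2=\psi\,dz^2$, it becomes $W=V\sqrt\psi$. The real $2\times2$ derivative matrix $DW$ does not depend on the choice of $\zeta$. Its operator norm, and the difference of its diagonal entries, are the following functions on $X$:
$$
 |DV|_\psi=|\dbar V|+\Big|\partial V+\frac{\psi'}{2\psi}V\Big|,\qquad
 S_\psi(V)=\frac{2\re(\psi\,\dbar V)}{|\psi|}.
$$
We write $|V|_{\rm hyp}=|V|/y$.

\begin{Lem}\label{lem:field}
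For each $\Lambda$ there is an $a>0$ with the following property. Every $(\Lambda,\varepsilon)$-horn carries a smooth vector field $V$, compactly supported in its trace, such that $|V|_{\rm hyp}+|DV|_\psi\le1/a$ and
\begin{equation}\label{eq:strain}
 S_\psi(V)+a\,|DV|_\psi^2\le\frac\varepsilon a-a\,{\bf 1}_{\rm tip}.
\end{equation}
\end{Lem}
\begin{proof}
We transport a bump function along the horn, as in Bogovski\u\i's solution of the divergence equation \cite{bog}. Let $\chi$ be the square of a real function in $C_c^\infty(D)$, with $\int\chi\,dx\,dy=1$ and $\chi(w)>0$ for $|w|\le1/2$. Then $\chi+|\nabla\chi|\le C\sqrt\chi$. Put
$$
 w_t=\frac{z-z_t}{\sigma_t},\qquad \chi_t=\frac{\chi(w_t)}{\sigma_t^2},\qquad v_t=\dot z_t+\dot\sigma_tw_t .
$$
Differentiation gives $\partial_t\chi_t+\operatorname{div}(\chi_tv_t)=0$. Define
$$
 p_t=\frac{\chi_t}{|\psi|},\qquad V_t=-\frac{\chi_t\,\overline{v_t}}{\psi}.
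$$
Since $D_t$ embeds in $X$, we may view these as a function and a vector field on $X$. The identity $\operatorname{div}J=2\re\dbar\,\overline J$ shows that $S_\psi(V_t)=\partial_tp_t$. On $D_t$ we have $|v_t|\le\sigma_t$ and $|\partial v_t|\le1$, while $p_t$ is comparable to $\chi(w_t)/m_t$. Regularity of $D_t$ then gives
$$
 |V_t|_{\rm hyp}\le\frac C{m_t},\qquad
 |DV_t|_\psi\le C\frac{\sqrt{\chi(w_t)}}{m_t}\le C\sqrt{\frac{p_t}{m_t}} .
$$

Now let
$$
 F(t)=1+\int_0^tm_s^{-1/2}ds,\qquad V=\int_0^\ell F(t)V_t\,dt,\qquad G=\int_0^\ell p_t\,m_t^{-1/2}dt .
$$
Note that $F\le1+\Lambda$. Integration by parts in $t$ yields
$$
 S_\psi(V)=F(\ell)\,p_\ell-p_0-G .
$$
By the Cauchy--Schwarz inequality and (\ref{eq:horn}), $|DV|_\psi^2\le C(1+\Lambda)^2\Lambda\,G$. Again by (\ref{eq:horn}), $G$ and $|V|_{\rm hyp}$ are bounded in terms of $\Lambda$, we have $p_\ell\le C\varepsilon$, and $p_0\ge1/(C\Lambda)$ on the tip. The lemma follows.
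\end{proof}

The excess $\varepsilon/a$ in (\ref{eq:strain}) costs nothing in the asymptotic theory, provided that it tends to zero at infinity.

\begin{Prop}\label{prop:slack}
Let $\|\mu\|_\infty=k$, where $0<k<1$. Suppose that for some $\Lambda$ the following holds. For every $\varepsilon>0$ and every compact $E\subset X$, some $\psi$ has a $(\Lambda,\varepsilon)$-horn whose trace $U$ misses $E$ and satisfies
\begin{equation}\label{eq:match}
 \int_U\Big|\mu-k\frac{\overline\psi}{|\psi|}\Big|^2dA\le\varepsilon .
\end{equation}
Then the class of $\mu$ in $AZ(X)$ and the class of $\mu$ in $AT(X)$ each have a representative with slack at level $k$.
\end{Prop}
\begin{proof}
Choose such horns for $\varepsilon_n=2^{-n}$, with differentials $\psi_n$ and with disjoint traces $U_n$ that tend to infinity. Let $\mu_1=k\overline{\psi_n}/|\psi_n|$ on $U_n$, and $\mu_1=\mu$ elsewhere. By Lemma~\ref{lem:small}, $\mu_1$ has the same two classes as $\mu$. Let $V$ be the sum of the fields given by Lemma~\ref{lem:field}. On $U_n$ we abbreviate $S=S_{\psi_n}(V)$ and $|DV|=|DV|_{\psi_n}$.

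We begin with $AZ(X)$. The differential $\dbar V$ is bounded, and it lies in $(A^1)^\perp$ by Stokes' theorem on each $U_n$. Put $\mu_2=\mu_1+s\,\dbar V$ with $s=ka$. From $|k+w|\le k+\re w+|w|^2/2k$ we obtain, on $U_n$,
$$
 |\mu_2|\le k+\frac s2\big(S+a|DV|^2\big)\le k+\frac s2\Big(\frac{\varepsilon_n}a-a\,{\bf 1}_{\rm tip}\Big).
$$
Truncating $|\mu_2|$ at $k$ changes $\mu_2$ by an element of $L_0^\infty$. Each tip contains a hyperbolic disc of fixed radius, so the truncated differential has slack.

For $AT(X)$, let $f_1$ have Beltrami coefficient $\mu_1$, and let $g_s$ be the flow of $V$. It preserves each $U_n$ and is the identity elsewhere. The maps $g_s$ are quasiconformal and move points a hyperbolic distance at most $s/a$. So $f_2=f_1\circ g_s$ is Teichm\"uller equivalent to $f_1$.

In a natural parameter on $U_n$, the map $f_1$ is the linear map $L=\operatorname{diag}(K,1)$ followed by a conformal map, where $K=(1+k)/(1-k)$. Because $K>1$, the dilatation is a smooth function of a matrix near $L$, and
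$$
 \log K\big(L(I+H)\big)=\log K+H_{11}-H_{22}+O(|H|^2).
$$
Continue a natural parameter along the trajectory of a point $z\in U_n$. The variational equation gives, for small $s$,
$$
 Dg_s(z)=I+\int_0^sDW(g_tz)\,dt+O\Big(s\int_0^s|DV|^2(g_tz)\,dt\Big).
$$
Hence the dilatation of $f_2$ at $z$ satisfies
$$
 \log K_{f_2}(z)\le\log K+\int_0^s\big(S+Cs|DV|^2\big)(g_tz)\,dt ,
$$
with $C$ independent of $n$. Fix $s>0$ so small that $Cs\le a$ and that trajectories starting in $D(z_0,\sigma_0/4)$ remain in the tip until time $s$. This $s$ depends only on $k$ and $\Lambda$. By (\ref{eq:strain}), $\log K_{f_2}\le\log K+s\varepsilon_n/a$ on $U_n$, and this bound improves by $as$ on the projection of $D(z_0,\sigma_0/4)$. Truncation at $k$ again gives a representative with slack.
\end{proof}

\section{A random walk.}\label{S:walk}
McMullen \cite{mcm} showed that non-amenability prevents an integrable quadratic differential from being evenly spread. We need more than this. We need a long path along which the differential decays exponentially and is, on average, not too irregular. For $\psi\in A^1$ of norm one, put
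$$
 u=\log(y^2|\psi|),\qquad N(x)=\sup_{B(x,5)}u-u(x).
$$
These are functions on $X$, and $\int_Xe^u\,dA=1$. In the disc model centred at $x$, with $\psi$ written in that coordinate and $\psi(0)\neq0$,
\begin{equation}\label{eq:model}
 \log\Big|\frac{\psi(z)}{\psi(0)}\Big|-2d(0,z)\le u(z)-u(0)\le\log\Big|\frac{\psi(z)}{\psi(0)}\Big| ,
\end{equation}
because $e^{-d(0,z)}\le1-|z|^2\le1$.

\begin{Lem}\label{lem:walk}
There are $c,T,C_0>0$ and $n_0$, depending only on $X$, with the following property. Let $n\ge n_0$, let $\|\psi\|=1$, and let $Y\subset X$ be measurable with $\int_Y|\psi|\ge1/2$. Then there are points $x_0,\dots,x_n\in\HH$, none of them a zero of $\psi$, such that $x_0$ lies over $Y$ and
\begin{gather}
 1<d(x_j,x_{j+1})<6,\qquad u(x_{j+1})\ge u(x_j)-T\qquad(0\le j<n),\label{eq:steps}\\
 u(x_n)\le u(x_0)-2cn,\qquad \sum_{j<n}N(x_j)\le C_0n .\label{eq:decay}
\end{gather}
\end{Lem}
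\begin{proof}
Let $Qh(x)$ be the mean of $h$ over the annulus $R(x)=\{x':1<d(x,x')<6\}$. There is a positive function $h$ on $X$ with $\Delta h=-\lambda_0h$ \cite{sul}; for the disc, take $h=\sqrt y$. The mean value property of eigenfunctions gives $Qh=qh$ for a constant $q>0$. Since $h$ is strictly superharmonic, $q<1$. The kernel of $Q$ is symmetric, so Schur's test shows that $Q$ has norm at most $q$ on $L^2(X,dA)$.

Choose $0<\theta<1/4$ with $e^{-12\theta}>\sqrt q$, and then $T>0$ with $e^{-\theta T}\le e^{-12\theta}-\sqrt q$. For $\psi(x)\ne0$, let $Z(x)$ be the mean over $x'\in R(x)$ of
$$
 \beta(x,x')=e^{\theta(u(x')-u(x))}\,{\bf 1}_{\{u(x')\ge u(x)-T\}} .
$$
Thus $Z\ge e^{-\theta u}Q(e^{\theta u})-e^{-\theta T}$. Subharmonicity of $\log|\psi|$ and (\ref{eq:model}) give $Qu\ge u-12$. By Jensen's inequality, $Z\ge\sqrt q$.

Next, in the disc model centred at $x$, the maximum of $|\psi|$ on $\overline{B(x,5)}$ is attained on the boundary circle. The sub-mean value inequality for $|\psi|^\theta$ at that point gives $e^{\theta N}\le Ce^{-\theta u}Q(e^{\theta u})\le C(Z+1)$. We conclude that, for some $c_1\in(0,1)$,
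\begin{equation}\label{eq:Z}
 Z\ge\sqrt q\qquad\text{and}\qquad Z\ge c_1e^{\theta N}.
\end{equation}

Consider the following Markov chain. The point $x_0$ is chosen in a fundamental domain with law $e^u\,dA$. Given $x_j$, the point $x_{j+1}$ has density $\beta(x_j,\cdot)/Z(x_j)$ with respect to normalized area on $R(x_j)$. Then (\ref{eq:steps}) holds almost surely. Put
$$
 \Xi=e^{(\frac12-\theta)(u(x_n)-u(x_0))}\prod_{j<n}Z(x_j).
$$
In the expectation of $\Xi$ the factors $Z(x_j)$ cancel and the exponentials telescope. Dropping the indicator functions, we find
$$
 {\mathbb E}\,\Xi\le\int_Xe^{u/2}\,Q^n(e^{u/2})\,dA\le q^n .
$$
So $\Xi\le4q^n$ with probability at least $3/4$. In particular this holds for some path that starts over $Y$ and satisfies (\ref{eq:steps}).

For this path, the first bound in (\ref{eq:Z}) gives
$$
 (\tfrac12-\theta)\big(u(x_n)-u(x_0)\big)\le\log4-\tfrac n2|\log q| .
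$$
For large $n$ this implies the first half of (\ref{eq:decay}), with $c=|\log q|/4$. The second bound in (\ref{eq:Z}), together with $u(x_n)-u(x_0)\ge-Tn$, gives
$$
 \theta\sum_{j<n}N(x_j)\le\log4+\tfrac12Tn+n\log(1/c_1),
$$
which is the second half.
\end{proof}

\section{Horns, Part II.}\label{S:hornII}
The path of Lemma~\ref{lem:walk} will be run backwards. To turn it into a horn we must steer around the zeros of $\psi$. The classical minimum modulus estimate does this at a cost that is exponential in $N$.

\begin{Lem}\label{lem:circle}
There is a constant $b\ge1$, depending only on $X$, with the following property. If $\psi(x)\ne0$, there are a hyperbolic circle $C_x$ about $x$, with radius in $(3,4)$, and a number $\sigma(x)>0$, such that for all $z\in C_x$ the disc $D(z,\sigma(x))$ is regular, lies in $B(x,5)$, and satisfies
$$
 \frac{\sigma(x)}{\im z}\ge e^{-b(1+N(x))},\qquad \sigma(x)^2|\psi(z)|\ge e^{u(x)-b(1+N(x))}.
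$$
\end{Lem}
\begin{proof}
Write $N=N(x)$. Take the disc model centred at $x$, and rescale it so that $B(x,5)$ becomes the unit disc. The circles of hyperbolic radii $3$ and $4$ then have radii $r_1<r_2<1$. By (\ref{eq:model}), the function $p=N+10-\log|\psi/\psi(0)|$ is non-negative and superharmonic on the unit disc. So $p=h+\sum_iG(\cdot,a_i)$, where $h\ge0$ is harmonic, $G$ is the Green function, and the $a_i$ are the zeros of $\psi$. We have
$$
 G(z,a)\le G(|z|,|a|),\qquad\int_{r_1}^{r_2}G(r,|a|)\,dr\le C\,G(0,a).
$$
With Harnack's inequality for $h$, this gives $\int_{r_1}^{r_2}\max_{|z|=r}p\,dr\le Cp(0)$. Hence $u\ge u(x)-C(1+N)$ on some circle $C_x$ of the required kind.

Return to $\HH$, and normalize so that $x=i$ and $u(x)=0$. Then $|\psi|\ge e^{-C(1+N)}$ on $C_x$. By Cauchy's estimate, $|\psi'|\le Ce^N$ on $B(x,9/2)$. So $\sigma(x)=e^{-C'(1+N)}$ has all the stated properties if $C'$ and then $b$ are large enough.
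\end{proof}

\begin{Prop}\label{prop:horns}
Let $\|\mu\|_\infty=k$, where $0<k<1$. Suppose that $\int_X\mu\psi_n\to k$ for some degenerating sequence $(\psi_n)$. Then $\mu$ satisfies the hypothesis of Proposition~\ref{prop:slack}.
\end{Prop}
\begin{proof}
We first choose the paths. Let $E_1\subset E_2\subset\cdots$ be a compact exhaustion of $X$, and fix $n\ge n_0$. Put $C_1=T+b+bC_0+1$, and let $\omega_n$ be the area of a hyperbolic ball of radius $6n+5$. For a term $\psi$ of the degenerating sequence, write
$$
 e_\psi=\Big|\mu-k\frac{\overline\psi}{|\psi|}\Big|^2,\qquad
 \delta=\int_Xe_\psi\,e^u\,dA\le2k\Big(k-\re\int_X\mu\psi\Big).
$$
Take $\psi$ so far out in the sequence that $4\omega_ne^{C_1n}\delta\le1/n$, and that the $(6n+5)$-neighbourhood of $E_n$ has $|\psi|$-mass at most $1/4$. Let $Y$ be the set of points $x$ outside this neighbourhood for which
$$
 \int_{B(x,6n+5)}e_\psi\,e^u\,dA\le4\omega_n\delta\,e^{u(x)} .
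$$
The left side has integral $\omega_n\delta$ over $X$. So $\int_Y|\psi|\ge1/2$ by Markov's inequality, and Lemma~\ref{lem:walk} provides a path $x_0,\dots,x_n$. We write $u_j=u(x_j)$ and $N_j=N(x_j)$.

Let $U_n$ be the projection to $X$ of the union of the discs $D(z,\sigma(x_j))$, for $z\in C_{x_j}$ and $j<n$. These discs lie in $B(x_0,6n+5)$. On each of them,
$$
 u\ge u_j-b(1+N_j)-1\ge u_0-C_1n .
$$
Therefore
\begin{equation}\label{eq:good}
 U_n\cap E_n=\emptyset\qquad\text{and}\qquad\int_{U_n}e_\psi\,dA\le\frac1n .
\end{equation}

Next we choose where to start. The first step is the argument of Pliss \cite{pliss}. The sequence $u_j+cj$ falls by at least $cn$ in all, and by at most $T$ in each step. So it reaches a new minimum at no fewer than $cn/T$ indices $j$. At each of these,
\begin{equation}\label{eq:pliss}
 u_{j-i}\ge u_j+ci\qquad(0\le i\le j).
\end{equation}
For integers $t\ge1$, let $\pi_n(t)$ be the proportion of indices $j<n$ with $N_j>t$. By (\ref{eq:decay}), $\sum_t\pi_n(t)\le C_0$. Pass to a subsequence along which $\pi_n(t)\to\pi(t)$ for every $t$. Then $\sum_t\pi(t)\le C_0$, so we can fix an integer $M\ge1$ with
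$$
 \sum_{i=0}^\infty\pi\Big(M+\Big\lfloor\frac{ci}{4b}\Big\rfloor\Big)<\frac c{2T}.
$$
Now let $J\ge1$ be any integer. For all large $n$ in the subsequence, fewer than $cn/2T$ indices $j$ with $J\le j<n$ violate
\begin{equation}\label{eq:tame}
 N_{j-i}\le M+\frac{ci}{4b}\qquad(0\le i\le J).
\end{equation}
Hence, for all large $n$ in the subsequence, some $j$ with $J\le j<n$ satisfies both (\ref{eq:pliss}) and (\ref{eq:tame}). Observe that $M$ does not depend on $J$.

Finally we build the horn. Replace $\psi$ by $e^{-u_j}\psi$, which changes neither $e_\psi$ nor the regular discs. Put $\Lambda_0=e^{b(1+M)}$. For $0\le i\le J$, the discs of Lemma~\ref{lem:circle} along the circle $C^i:=C_{x_{j-i}}$ satisfy
\begin{equation}\label{eq:sizes}
 \frac{\sigma}{\im z}\ge\Lambda_0^{-1}e^{-ci/4},\qquad m\ge\Lambda_0^{-1}e^{3ci/4}.
\end{equation}
Consecutive circles meet, since their radii lie in $(3,4)$ and the distance between their centres lies in $(1,6)$.

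Start with one of the discs on $C^0$. Move its centre along $C^0$, at speed $|\dot z|=\sigma$, to a point of $C^1$. There, keep the centre fixed and change the radius to $\sigma(x_{j-1})$, at speed $|\dot\sigma|=\sigma$. Continue in this way, and stop on $C^J$ with radius $\sigma(x_{j-J})$. Every disc of this family is regular, because it is concentric with, and contained in, a disc from Lemma~\ref{lem:circle}. For the same reason the trace lies in $U_n$.

By (\ref{eq:sizes}), the time spent moving along $C^i$ is at most $C\Lambda_0e^{ci/4}$. This part contributes at most $C\Lambda_0^{3/2}e^{-ci/8}$ to $\int m_t^{-1/2}dt$. During the following change of radius, the mass is at least $\Lambda_0^{-1}e^{3ci/4}$ and varies like $e^{\pm2t}$. That part contributes at most $\Lambda_0^{1/2}e^{-3ci/8}$. Both bounds are summable in $i$. Furthermore,
$$
 \sigma_0\ge\frac{\im z_0}{\Lambda_0},\qquad m_0\le e^{N_j}\le e^M,\qquad
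 m_t\ge\frac1{\Lambda_0},\qquad m_\ell\ge\frac{e^{3cJ/4}}{\Lambda_0}.
$$
So (\ref{eq:horn}) holds with a constant $\Lambda$ that is independent of $J$ and $n$, and with any prescribed $\varepsilon$ once $J$ is large. If $n$ is then taken large, (\ref{eq:good}) gives (\ref{eq:match}) and shows that the trace misses any prescribed compact set.
\end{proof}

\begin{Th}\label{th:main}
Let $X$ be a hyperbolic Riemann surface whose injectivity radius is bounded away from zero and for which $\lambda_0(X)>0$. Then any two distinct points of $AT(X)$ are joined by uncountably many geodesics, and the closed unit ball of $AZ(X)$ has no extreme points.
\end{Th}
\begin{proof}
After a change of base point, which preserves (\ref{eq:hyp}), we may assume that the two points are $0$ and $\tau\ne0$. Take the representative $\mu$ of $\tau$ given by Theorem~\ref{th:ham}. By Propositions~\ref{prop:horns} and~\ref{prop:slack}, $\tau$ has a representative with slack at level $k=\tanh d_{AT}(0,\tau)$. Proposition~\ref{prop:crit}(a) now applies. The same argument, with part (b), shows that no element of norm $1/2$ in $AZ(X)$ is an extreme point of the ball of radius $1/2$.
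\end{proof}

\begin{Cor}
Yao's conjecture holds: any two distinct points of the universal asymptotic Teichm\"uller space are joined by infinitely many geodesics. Moreover, the closed unit ball of $L^\infty(D)/((A^1)^\perp+C(\overline D))$ has no extreme points.
\end{Cor}

\section{The punctured lattice.}\label{S:lattice}
The conclusion of Theorem~\ref{th:main} does not extend to all surfaces. To see this we use two known results. Let $X=\CC\setminus{\mathbb Z}[i]$, and let $L_k(z)=z+k\overline z$ with $0<k<1$. Markovi\'c \cite{mar} proved that $L_k$ is uniquely extremal in its Teichm\"uller class on $X$. The second result is a convergence theorem of Strebel \cite{str69}. Suppose that uniformly quasiconformal maps $f_n$ converge locally uniformly to a quasiconformal map $f$, and that $|\mu_f|=\limsup|\mu_{f_n}|$ almost everywhere. Then a subsequence of $(\mu_{f_n})$ converges to $\mu_f$ almost everywhere.

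\begin{Th}\label{th:lattice}
For $X=\CC\setminus{\mathbb Z}[i]$, the class $\tau$ of $L_k$ in $AT(X)$ is different from $0$, and exactly one geodesic joins $0$ to $\tau$.
\end{Th}
\begin{proof}
Let $\tau_1$ satisfy $d_{AT}(0,\tau_1)+d_{AT}(\tau_1,\tau)=d_{AT}(0,\tau)$. Write the two terms on the left as $\frac12\log K_1$ and $\frac12\log K_2$. Then $K_1K_2\le K:=(1+k)/(1-k)$. By Theorem~\ref{th:ham}, there are a $K_1$-quasiconformal map $f_1$ that represents $\tau_1$, a $K_2$-quasiconformal map $f_2$, and an asymptotically conformal map $f_3$, such that $g=f_3\circ f_2\circ f_1$ is Teichm\"uller equivalent to $L_k$. We may take all three to be quasiconformal maps of the plane, with $g=L_k$ on the lattice.

Let $\lambda_n\to\infty$ in ${\mathbb Z}[i]$. Put $g_n(z)=g(z+\lambda_n)-L_k(\lambda_n)$. Let $h_n$ be $f_1(z+\lambda_n)$ followed by the similarity that makes it fix $0$ and $1$. Along a subsequence, $g_n\to g_\infty$ and $h_n\to h$ locally uniformly. The map $h$ is $K_1$-quasiconformal. The map $g_\infty\circ h^{-1}$ is $K_2$-quasiconformal, because $f_3$ is asymptotically conformal. Every $g_n$ is Teichm\"uller equivalent to $L_k$. So is $g_\infty$, as one sees by taking lifts with the same boundary values and passing to the limit.

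By Markovi\'c's theorem, $K_1K_2=K$ and $\mu_{g_\infty}=k$. In particular $\tau\ne0$. Almost everywhere we now have
$$
 d_D(0,\mu_h)\le\tfrac12\log K_1,\qquad d_D(\mu_h,k)\le\tfrac12\log K_2,\qquad d_D(0,k)=\tfrac12\log K_1K_2 .
$$
This forces $\mu_h=k_1:=(K_1-1)/(K_1+1)$. Since $|\mu_{h_n}|\le k_1$, Strebel's theorem applies. The sequence $(\lambda_n)$ was arbitrary, so $\mu_{f_1}(\,\cdot+\lambda)\to k_1$ locally in measure as $\lambda\to\infty$ in the lattice.

Let $\varphi\in\cB$ be the difference of the Bers images of $f_1$ and $L_{k_1}$. By Lemma~\ref{lem:small}, $|\varphi|_x$ tends to zero uniformly on $E+\lambda$ as $\lambda\to\infty$, for every compact $E\subset X$. In a cusp, normalized as $\{y>1\}$ modulo $z\mapsto z+1$, the Schwarz lemma gives $|\varphi|_x\le C\|\varphi\|_{\cB}\,y^2e^{-2\pi y}$, with the same $C$ for all cusps. Together these estimates show that $\varphi\in\cB_0$. By Theorem~\ref{th:bers}, $\tau_1$ is the class of $L_{k_1}$. Thus a point between $0$ and $\tau$ is determined by its distance from $0$, and the geodesic is unique.
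\end{proof}

The spectral gap entered our argument only in Lemma~\ref{lem:walk}, where it forced exponential decay along a path. Exponential volume growth alone might suffice for this. Theorem~\ref{th:main} settles the non-amenable case of the following statement; we have no proof in the amenable case.

\begin{Conj}
Let $X$ be a regular cover of a closed hyperbolic surface whose deck group has exponential growth. Then any two distinct points of $AT(X)$ are joined by uncountably many geodesics.
\end{Conj}

\end{document}
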